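\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hof}{\mathrm{Hof}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[Returning orbits and spectral rigidity]{Returning orbits and spectral
rigidity of Hamiltonian surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alizadeh and Shelukhin that the positive
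iterates of a Hamiltonian diffeomorphism $\phi\neq\id$ of a closed surface of
positive genus stay away from the identity in the spectral metric, and hence in
Hofer's metric. If they did not, every open set would contain returning orbits
with one and the same asymptotic mean action. A computation with winding numbers
shows that this is impossible. The proof needs no Lagrangian Floer theory, prime
ends or $C^0$ approximation, and it depends only on published results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The iterates of a rotation of the sphere come back arbitrarily close to the
identity. A question originating in the work of Polterovich \cite{Po} asks
whether such recurrence is impossible on closed symplectically aspherical
manifolds, when size is measured by Hofer's norm
\[
\|\phi\|_{\Hof}=\inf_{\phi^1_H=\phi}\int_0^1(\max H_t-\min H_t)\,dt .
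\]
The same question for the spectral norm $\gamma\le\|\cdot\|_{\Hof}$ is part of a
conjecture of \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. On surfaces of
positive genus they settled it for maps of positive entropy and for strongly
non-degenerate maps \cite{CGG0,CGG}.

\subsection*{Surfaces}
The general two-dimensional case is the main theorem of Alizadeh and Shelukhin
\cite{AS}. The purpose of this paper is to give a simpler proof of it.

\begin{maintheorem}[Alizadeh--Shelukhin]\label{thm:main}
Let $\phi\neq\id$ be a Hamiltonian diffeomorphism of a closed symplectic surface
$(\Sigma,\om)$ of positive genus, and let $\gamma$ be the spectral norm with
arbitrary coefficients. There is $\delta>0$ such that
\[
\|\phi^k\|_{\Hof}\ \ge\ \gamma(\phi^k)\ \ge\ \delta
\qquad\text{for every integer } k\ge1 .
\]
\end{maintheorem}

The proof in \cite{AS} reduces to zero entropy by \cite{CGG}. It then takes an
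invariant annulus from a theorem of Guih\'eneuf, Le Calvez, Passeggi and Tal,
cited there as in preparation, and refines it by the structure theory of
\cite{FH12}. Essential annuli are treated by Floer theory on finite covers.
Inessential ones are treated by Lagrangian Floer theory, prime ends, and a $C^0$
approximation by maps with smooth invariant circles.

We keep the reduction to zero entropy and need none of the later steps. Besides
the formal properties of spectral invariants, we quote three published theorems,
all stated in \S\ref{sec:dynamics}. Two are also used in \cite{AS}: the positive
entropy case, and the continuity of rotation numbers due to Le Calvez and Tal
\cite{LT}. The third, due to Franks and Handel \cite{FH03}, serves only to
supply a periodic point of even period.

\subsection*{Outline of the proof}
Consider first a Hamiltonian $h(I)$ on the plane, where $I=\pi|z|^2$. A circle
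$\{I=\mathrm{const}\}$ has rotation number $h'(I)$ and mean action $h(I)-Ih'(I)$.
So if the mean action is the same on all circles, the map does not twist. The
proof extends this observation.

Suppose that $\gamma(\phi^{k_i})\to0$, and lift $\phi$ to a map $f$ of the
universal cover. Every open set then contains points which return to it at time
$k_i$, with mean action tending to a constant $\bar c$ independent of the set
(Lemma~\ref{lem:return}). On the other hand, after passing to an iterate, a point
of even period gives two fixed points with odd linking number. From these we
obtain a continuous non-constant rotation function $\rho$, and invariant disks
$U_s$ around a fixed point $x$ which are components of $\{\rho>s\}$. Computing
the action of orbits which return near $\partial U_s$ gives
\[
\bar c=(\text{action of }x)+\int_{U_s}(\rho-s)\,\om
\]
for all but countably many $s$ in an interval. The right side is strictly
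decreasing in $s$, a contradiction.

Several of these ideas have earlier sources. Lemma~\ref{lem:return} is the
perturbation argument behind the closing lemmas of Irie \cite{Ir} and
\c{C}ineli--Seyfaddini \cite{CS}, with the action of the orbit recorded; a
related deformation appears in \cite[\S7]{AS}. Lemma~\ref{lem:disk}(ii) adapts to
open disks the action--winding formula of Bechara Senior \cite{BS}, which goes
back to Fathi and Gambaudo--Ghys \cite{GG}. The idea of reaching a contradiction
by writing an action difference as an integral of rotation numbers comes from
\cite[\S6.3]{AS}, where it is applied to Lagrangian chords. Mean actions of zero
entropy disk maps are studied through invariant annuli in \cite{ACPS}, and
through level sets of the rotation number in \cite{MA}. These two works are close
in spirit to \S\ref{sec:unlinked}, but we use no result from them.

\subsection*{Organization of the paper}
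Section~\ref{sec:spectral} contains the symplectic part of the argument.
Section~\ref{sec:dynamics} states the three quoted theorems, and
Section~\ref{sec:winding} proves two elementary facts on winding numbers.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Actions and spectral invariants}\label{sec:spectral}

\subsection{The action function}
Identify the universal cover of $\Sigma$ with $\C$ by an orientation-preserving
diffeomorphism. We write $\om$ also for the lifted form, put $|E|=\int_E\om$, and
fix a primitive $\lambda$ of $\om$ on $\C$.

A smooth Hamiltonian $H:[0,1]\times\Sigma\to\R$ defines a vector field by
$i_{X_t}\om=-dH_t$, with flow $\phi_H^t$. Let $f_H^t$ be the lift of this flow to
$\C$ with $f_H^0=\id$; it commutes with the deck transformations. The time-one
maps are denoted by $\phi_H$ and $f_H$. The Hamiltonians
$(H\#G)_t=H_t+G_t\circ(\phi_H^t)^{-1}$ and $\bar H_t=-H_t\circ\phi_H^t$ generate
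$\phi_H^t\phi_G^t$ and $(\phi_H^t)^{-1}$. The action function is
\[
a_H(z)=\int_0^1\big(H_t-\lambda(X_t)\big)(f_H^tz)\,dt,\qquad z\in\C .
\]
Differentiating in time and using Cartan's formula gives the standard identities
\begin{equation}\label{eq:action}
da_H=\lambda-f_H^*\lambda,\qquad a_{H\#G}=a_H\circ f_G+a_G .
\end{equation}
At a fixed point of $f_H$, the value of $a_H$ is the action of the corresponding
contractible orbit, so it is unchanged by deck transformations. Put
$\Spec(H)=a_H(\Fix f_H)$.

When $H$ is understood we write $\phi,f^t,f,a$. For any function $u$ we write
$u_k=\sum_{j=0}^{k-1}u\circ f^j$. By \eqref{eq:action}, $a_k$ is the action
function of $H^{\#k}=H\#\cdots\#H$.

\subsection{Hamiltonian spectral invariants}
Fix a coefficient field, and let $c(H)$ be the spectral invariant of the
fundamental class. We use the following properties \cite{Sc,Oh}.
\begin{enumerate}
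\item[(S1)] $c(H)\in\Spec(H)$, and $\Spec(H)$ has empty interior.
\item[(S2)] $|c(H)-c(G)|\le\max|H-G|$.
\item[(S3)] $c(H\#G)\le c(H)+c(G)$.
\item[(S4)] The number $\gamma(\phi_H)=c(H)+c(\bar H)$ depends only on $\phi_H$.
It is at most $\|\phi_H\|_{\Hof}$, and it is positive if $\phi_H\ne\id$.
\end{enumerate}
It suffices to prove Theorem~\ref{thm:main} over fields. Indeed, over a ring such
as $\Z$, reduction modulo a maximal ideal preserves the fundamental class and
does not raise the action of a chain, so it does not increase $\gamma$.

Call $\phi$ \emph{rigid} if $\gamma(\phi^{k_i})\to0$ for some sequence
$k_i\to\infty$. This is equivalent to $\inf_{k\ge1}\gamma(\phi^k)=0$: if some
$\gamma(\phi^k)$ vanishes, take the multiples of $k$. Thus Theorem~\ref{thm:main}
says that only the identity is rigid. Since
$\gamma(\phi^{qk})\le|q|\gamma(\phi^k)$ for $q\in\Z$, all powers of a rigid map
are rigid.

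\subsection{Returning orbits}
By (S3) the sequence $c(H^{\#k})$ is subadditive, and by (S2) it is $O(k)$. Hence
there is a finite limit
\[
\bar c=\lim_{k\to\infty}c(H^{\#k})/k .
\]

\begin{lemma}\label{lem:return}
Suppose that $\gamma(\phi^{k_i})\to0$ with $k_i\to\infty$, and let $B\subset\C$
be open and non-empty. For all large $i$ there are points $z_i\in B$ such that
\[
f^{k_i}(z_i)\in B\qquad\text{and}\qquad a_{k_i}(z_i)/k_i\to\bar c .
\]
In particular, the forward recurrent points of $f$ are dense in $\C$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a small disk which projects injectively to $\Sigma$.
Choose an autonomous Hamiltonian $F$, supported in the projection of $B$, with
$\phi_F\ne\id$. By (S4) we have $c(F)+c(-F)>0$, so we may assume $c(F)>0$.

Take $k=k_i$ with $\gamma(\phi^k)<c(F)$. Put $K=H^{\#k}$ and $m(s)=c(K\#sF)$ for
$s\in[0,1]$. By (S2), $m$ is continuous and $|m(s)-c(K)|\le\max|F|$. Since
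$F=\bar K\#(K\#F)$,
\[
c(F)\le c(\bar K)+m(1)=\gamma(\phi^k)+m(1)-m(0).
\]
So $m(1)>m(0)$, and by (S1) there is $s$ with $m(s)\notin\Spec(K)$. By (S1) and
\eqref{eq:action}, some fixed point $p$ of $f^k\circ f_{sF}$ satisfies
\[
m(s)=a_k(f_{sF}\,p)+a_{sF}(p).
\]
The point $p$ projects into the support of $F$, since otherwise $f^kp=p$ and
$m(s)=a_k(p)\in\Spec(K)$. After a deck transformation, $p\in B$. Then
$z_i=f_{sF}\,p$ lies in $B$, and so does $f^kz_i=p$. Moreover
\[
|a_k(z_i)-c(H^{\#k})|\le\max|F|+\max_{s\in[0,1]}\max_{\overline B}|a_{sF}| ,
\]
and this bound does not depend on $k$. Dividing by $k$ proves the first claim.

It follows that the open sets $\{z:|f^kz-z|<1/n\text{ for some }k\ge n\}$ are
dense. Baire's theorem gives the last claim.
\end{proof}

From now on, ``recurrent'' means forward recurrent.

\section{Entropy, rotation numbers and periodic points}\label{sec:dynamics}

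\subsection{Positive topological entropy}
The next statement is \cite[Theorem 3.1, Example 3.2]{CGG}. By the last remark of
\cite[\S3]{CGG}, it holds over any field.

\begin{theorem}[\c{C}ineli--Ginzburg--G\"urel]\label{thm:CGG}
A Hamiltonian diffeomorphism of a closed surface with positive topological
entropy is not rigid.
\end{theorem}

\begin{corollary}\label{cor:entropy}
Let $g$ be a lift of a rigid map $\phi$ to a covering space of $\Sigma$. Then
every ergodic $g$-invariant probability measure has zero entropy.
\end{corollary}

\begin{proof}
The fibers of the covering are countable, so the conditional measures on them are
atomic. The conditional mass of a point is an invariant function, hence almost
everywhere constant. The system is therefore a finite extension of its projection
to $\Sigma$. By the Abramov--Rokhlin formula the two have the same entropy, which
is zero by Theorem~\ref{thm:CGG}.
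\end{proof}

\subsection{A theorem of Le Calvez and Tal}
Let $g$ be a homeomorphism of the open annulus $\R/\Z\times\R$ isotopic to the
identity, and let $\theta$ be the first coordinate. A \emph{displacement
function} is a continuous real function $u$ with
$u\equiv\theta\circ g-\theta \pmod 1$. Choosing one amounts to choosing a lift of
$g$ to the plane.

\begin{theorem}[{\cite[Theorem A]{LT}}]\label{thm:LT}
Suppose that all ergodic $g$-invariant probability measures have zero entropy.
Every point $z$ whose forward orbit has an accumulation point has a rotation
number $\rho(z)\in\R$, that is,
\[
\frac1n\sum_{j=0}^{n-1}u(g^jz)\to\rho(z)
\]
along every sequence $n\to\infty$ for which $g^nz$ stays in a compact set. The
function $\rho$ is continuous on the set of those $z$ which are in addition
non-wandering.
\end{theorem}

The hypothesis in \cite{LT} is that $g$ has no topological horseshoe. Ours
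implies it by the variational principle, because a horseshoe yields a compact
invariant set of positive topological entropy.

\begin{corollary}\label{cor:contractible}
Let $\phi=\phi_H$ be rigid. If $x\in\C$ projects to a fixed point of $\phi^q$,
$q\ge1$, then $f^qx=x$.
\end{corollary}

\begin{proof}
Otherwise $f^qx=Tx$ for a deck transformation $T\ne\id$. The map $f$ descends to
a map of the open annulus $\C/\langle T\rangle$ isotopic to the identity, and
Theorem~\ref{thm:LT} applies to it by Corollary~\ref{cor:entropy}. For the lift
$f$, the image of $x$ is a periodic point of rotation number $\pm1/q$. The images
of the recurrent points of $f$ are recurrent, have rotation number $0$, and are
dense by Lemma~\ref{lem:return}. This contradicts the continuity of $\rho$.
\end{proof}

\subsection{A theorem of Franks and Handel}
The last result we quote is a form of the Conley conjecture for surfaces.

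\begin{theorem}[{\cite[Theorem 1.4]{FH03}}]\label{thm:FH}
Let $\phi\ne\id$ be a Hamiltonian diffeomorphism of a closed surface of positive
genus. There is $n\ge1$ such that $\phi^n$ has a point of least period $k$ for
every sufficiently large $k$.
\end{theorem}

\section{Winding numbers and invariant disks}\label{sec:winding}

In this section $H$ is arbitrary. Angles are measured in turns, so $\arg$ takes
values in $\R/\Z$. For distinct $z,w\in\C$, let $\ell(z,w)\in\R$ be the increment
of $\arg(f^tz-f^tw)$ as $t$ runs from $0$ to $1$. The function $\ell$ is
continuous and symmetric. It is bounded when $z$ and $w$ range over a bounded
set, because $X_t$ is Lipschitz on compact sets, uniformly in $t$. Put
$\ell_k(z,w)=\sum_{j=0}^{k-1}\ell(f^jz,f^jw)$, so that
\[
\ell_k(z,w)\equiv\arg(f^kz-f^kw)-\arg(z-w)\pmod 1 .
\]
For a piecewise smooth path $\sigma$ from $x$ to $z$ and a point $w$ not on it,
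let $b(\sigma,w)$ be the increment of $\arg(\,\cdot-w)$ along $\sigma$. Following
the above congruence along $\sigma$ gives
\begin{equation}\label{eq:path}
\ell_k(z,w)-\ell_k(x,w)=b(f^k\sigma,f^kw)-b(\sigma,w).
\end{equation}

An \emph{invariant disk} is a bounded, connected, simply connected open set
$U\subset\C$ with $f(U)=U$. Nothing is assumed about its boundary.

\begin{lemma}\label{lem:disk}
Let $U$ be an invariant disk containing a fixed point $x$ of $f$.
\begin{enumerate}
\item[(i)] Let $P\subset\C\setminus U$ and $Q\subset U$ be compact invariant
sets. Then $\ell_k(q,p)-\ell_k(x,p)$ is bounded, uniformly in $k\ge1$, $p\in P$
and $q\in Q$.
\item[(ii)] There is a continuous function $\chi:U\to\R$ such that for all
$z\in U$ and $k\ge1$,
\[
k\,a(x)-a_k(z)=\int_U\big(\ell_k(z,w)-\ell_k(x,w)\big)\,\om(w)
+\chi(f^kz)-\chi(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma$ be a path in $U$ from $x$ to $q$, and let $p\notin U$. Since $U$
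is simply connected, $b(\sigma,p)$ depends only on $(q,p)$. It is continuous in
$(q,p)$, hence bounded on $Q\times P$. As $f^k\sigma$ is a path in $U$ from $x$
to $f^kq$, the claim follows from \eqref{eq:path}.

(ii) For a path $\sigma$ in $U$, put $J(\sigma)=\int_Ub(\sigma,w)\,\om(w)$. The
integral $\int_U|z-w|^{-1}\om(w)$ is bounded in $z$. So $J(\sigma)$ converges
absolutely and is bounded by a constant times the length of $\sigma$.

If $\sigma$ is a loop, then $b(\sigma,w)$ is its winding number around $w$, which
vanishes for $w\notin U$. Green's formula then gives
$J(\sigma)=\int_\sigma\lambda$. Hence
\[
\chi(z)=\int_\sigma\lambda-J(\sigma),\qquad
\sigma\text{ a path in $U$ from $x$ to $z$},
\]
is well defined and continuous. Computing $\chi(f^kz)$ with the path $f^k\sigma$,
we get
\[
\chi(f^kz)-\chi(z)=\int_\sigma\big((f^k)^*\lambda-\lambda\big)
-\big(J(f^k\sigma)-J(\sigma)\big).
\]
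By \eqref{eq:action}, the first term on the right is $k\,a(x)-a_k(z)$. Since $f$
preserves $U$ and $\om$, we have $J(f^k\sigma)=\int_Ub(f^k\sigma,f^kw)\,\om(w)$.
By \eqref{eq:path}, $J(f^k\sigma)-J(\sigma)$ is therefore the integral in the
statement.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main result of this section is the following.

\begin{theorem}\label{thm:unlinked}
If $\phi_H$ is rigid, then $\ell(x,y)=0$ for any two distinct fixed points $x,y$
of $f_H$.
\end{theorem}

We first deduce Theorem~\ref{thm:main} from it, and then prove it in
\S\ref{sec:unlinked}.

\subsection{Points of period two}
Suppose that $\phi\ne\id$ is rigid. By Theorem~\ref{thm:FH}, some $\phi^n$ has a
point of even least period $2m$. This point has least period two for the rigid
map $\psi=\phi^{nm}$. Write $\psi=\phi_G$, with $G_t=0$ for $t$ near $0$ and $1$.
By Corollary~\ref{cor:contractible}, $f_G$ interchanges two distinct points
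$x,y\in\C$.

Let $H$ generate the isotopy which runs that of $G$ twice. Then $\phi_H=\psi^2$
is rigid, and $f_H=f_G^2$ fixes $x$ and $y$. During the first run the vector
$x-y$ becomes $y-x$, so it turns through an angle in $\frac12+\Z$. During the
second run the two points exchange roles, and the angle is the same. Thus the
number $\ell(x,y)$ associated with $H$ is an odd integer. This contradicts
Theorem~\ref{thm:unlinked} and proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:unlinked}}\label{sec:unlinked}
The function $\ell(\,\cdot\,,x)$ extends continuously to the circle of directions
at $x$; its value at a direction $v$ is the increment of $\arg Df^t(x)v$. This
extension is the displacement of a lift of the circle homeomorphism induced by
$Df(x)$. Let $\tau(x)\in\R$ be the Poincar\'e rotation number of that lift. We
shall prove that
\begin{equation}\label{eq:goal}
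\ell(x,y)=\tau(x)\qquad\text{for every fixed point }y\ne x .
\end{equation}

This suffices. Choose a closed disk $D$ containing the loop $f^tx$, and a deck
transformation $T$ with $TD\cap D=\emptyset$. The loops $f^tx$ and $f^tTx=Tf^tx$
contract in disjoint disks, so $\ell(x,Tx)=0$. Then \eqref{eq:goal} gives
$\ell(x,y)=\tau(x)=\ell(x,Tx)=0$.

Suppose, contrary to \eqref{eq:goal}, that $r=\tau(x)-\ell(x,y)\ne0$. Running the
isotopy backwards replaces $\phi$ by the rigid map $\phi^{-1}$ and $r$ by $-r$.
So we may assume $r>0$. Put
\[
u=\ell(\,\cdot\,,x)-\ell(\,\cdot\,,y),
\]
and extend $f$ to a homeomorphism of $S^2=\C\cup\{\infty\}$ fixing $\infty$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a continuous invariant function
$\rho:S^2\to\R$ with $\rho(x)=r$ and $\rho(\infty)=0$, such that $u_k/k\to\rho$
uniformly on $\C\setminus\{x,y\}$.}

\smallskip
Replace $x$ and $y$ in $S^2$ by their circles of directions. The result is a
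closed annulus $A$, with angular coordinate $\theta(z)=\arg\frac{z-x}{z-y}$.
Since $f$ is a diffeomorphism near $x$ and $y$, it induces a homeomorphism of
$A$, which preserves the orientation and each boundary circle.

As noted above, $u$ extends continuously to $\partial A$. It also extends
continuously by $u(\infty)=0$. Indeed, $u(z)$ is the increment of the argument of
$(f^tz-f^tx)/(f^tz-f^ty)$, and this ratio tends to $1$ as $z\to\infty$, uniformly
in $t$. On all of $A$ we have $u\equiv\theta\circ f-\theta\pmod1$.

Attach a collar $\R/\Z\times[0,\infty)$ to each boundary circle, and extend $f$
over it as the boundary map times the identity. This gives a homeomorphism of an
open annulus, isotopic to the identity. Each of its ergodic probability measures
is carried by an invariant circle, by the point $\infty$, or by
$\C\setminus\{x,y\}$. It has zero entropy in all three cases, the last by
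Corollary~\ref{cor:entropy}. Every point of $A$ is non-wandering, since recurrent
points are dense in $A$ by Lemma~\ref{lem:return}. By Theorem~\ref{thm:LT},
$u_k/k$ converges pointwise on $A$ to a continuous invariant function $\rho$.

By dominated convergence, the continuous function $u-\rho$ has integral zero for
every invariant probability measure on $A$. Its averages $u_k/k-\rho$ therefore
tend to zero uniformly, since otherwise a limit of empirical measures would give
it a non-zero integral. Finally, $\rho$ is constant on each boundary circle, with
value $\tau(x)-\ell(x,y)=r$ on the circle over $x$. So $\rho$ descends to $S^2$,
and $\rho(\infty)=u(\infty)=0$.

\medskip
\noindent\textbf{Step 2.} \emph{For $0<s<r$, every component $W$ of $\{\rho<s\}$
meets every path in $S^2$ from $x$ to $y$.}

\smallskip
Suppose that $W$ misses such a path. Then $x,y\notin W$, and $\theta$ has degree
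zero on every loop in $W$. So $\theta$ has a continuous lift
$\tilde\theta:W\to\R$. The map $f$ permutes the components of $\{\rho<s\}$, and
$W$ contains a recurrent point. Hence there is a least $q\ge1$ with $f^qW=W$, and
points of $W$ return to $W$ only at multiples of $q$.

The function $u_q-\tilde\theta\circ f^q+\tilde\theta$ is continuous and
integer-valued on $W$, so it is a constant $m$. Thus
\[
u_{nq}(z)=nm+\tilde\theta(f^{nq}z)-\tilde\theta(z),\qquad z\in W,\ n\ge1 .
\]
It follows that $\rho=m/q$ at the recurrent points of $W$, and by density on all
of $\overline W$. This is impossible, since $\rho<s$ on $W$ and $\rho=s$ on the
non-empty set $\partial W$.

\medskip
\noindent\textbf{Step 3.} \emph{For $0<s<r$, let $U_s$ be the component of
$\{\rho>s\}$ containing $x$. Then $U_s$ is an invariant disk, $y\notin U_s$, and
$\overline{U_{s'}}\subset U_s$ for $s<s'<r$.}

\smallskip
Invariance and the last inclusion follow from the definition. The set $U_s$ is
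bounded because $\rho(\infty)<s$. It does not contain $y$, since a path in $U_s$
from $x$ to $y$ would miss the component of $\{\rho<s\}$ containing $\infty$.

It remains to show that $U_s$ is simply connected. Let $C\subset U_s$ be a
polygonal Jordan curve, and let $\Delta$ be the component of $S^2\setminus C$ not
containing $y$. We claim that $\Delta\subset U_s$. If not, then $\Delta$ contains
a point $p\in\partial U_s$, and $\rho(p)=s$. Join $x$ to $C$ by a path $\sigma$
in $U_s$, and choose $s'$ with $s<s'<\min_{C\cup\sigma}\rho$. The component of
$\{\rho<s'\}$ containing $p$ misses $C\cup\sigma$, and hence lies in $\Delta$. So
it misses a path which follows $\sigma$ and then continues to $y$ in
$S^2\setminus\Delta$. This contradicts Step~2.

\medskip
\noindent\textbf{Step 4.} \emph{If the monotone function $s\mapsto|U_s|$ is
continuous at $s\in(0,r)$, then}
\begin{equation}\label{eq:formula}
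\bar c=a(x)+\int_{U_s}(\rho-s)\,\om .
\end{equation}

Let $L$ be a bound for $|\ell|$ on pairs of distinct points of $U_{s/2}$. Fix
$0<\eta<\frac14\min(s,r-s)$ and put
\[
V=U_{s-\eta},\qquad V'=U_{s+2\eta},\qquad\text{so that}\quad
V'\subset U_s\subset V .
\]
Let $B$ be an open disk centered at a point of $\partial U_s$, so small that
$\overline B\subset V$ and $|\rho-s|<\eta$ on $B$. Then
$B\subset\overline V\setminus U_{s+\eta}$. Apply Lemma~\ref{lem:disk}(i) twice,
with
\[
(U,P,Q)=\big(U_{s+\eta},\ \overline V\setminus U_{s+\eta},\ \overline{V'}\big)
\qquad\text{and}\qquad
(U,P,Q)=\big(U_{s-2\eta},\ \{y\},\ \overline V\big).
\]
Uniformly for $z\in B$ and $w\in V'\setminus\{x\}$, the first application gives
$\ell_k(z,w)=\ell_k(z,x)+O(1)$, and the second gives
$\ell_k(z,y)=\ell_k(w,y)+O(1)$. Together with Step~1 they yield, again uniformly,
\begin{equation}\label{eq:integrand}
\ell_k(z,w)-\ell_k(x,w)=u_k(z)-u_k(w)+O(1)=k\big(\rho(z)-\rho(w)\big)+o(k).
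\end{equation}

Now apply Lemma~\ref{lem:disk}(ii) to the disk $V$, with $k=k_i$ and with the
points $z=z_i\in B$ of Lemma~\ref{lem:return}. The terms involving $\chi$ are
bounded, because $z_i$ and $f^{k_i}z_i$ lie in the compact set
$\overline B\subset V$. On $V'$ the integrand is given by \eqref{eq:integrand},
where $|\rho(z_i)-s|<\eta$. On $V\setminus V'$ its absolute value is at most
$2Lk_i$. Dividing by $k_i$ and letting $i\to\infty$, we obtain
\[
\Big|\,a(x)-\bar c-\int_{V'}(s-\rho)\,\om\,\Big|
\ \le\ \eta\,|V'|+2L\,|V\setminus V'| .
\]
By the choice of $s$, we have $|V\setminus V'|\to0$ as $\eta\to0$. This proves
\eqref{eq:formula}.

\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}
A monotone function has at most countably many discontinuities, so
\eqref{eq:formula} holds for two values $s<s'$ in $(0,r)$. Since $\rho>s$ on
$U_s$ and $U_{s'}\subset U_s$,
\[
\bar c-a(x)=\int_{U_s}(\rho-s)\,\om\ \ge\ \int_{U_{s'}}(\rho-s)\,\om
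=\bar c-a(x)+(s'-s)\,|U_{s'}| .
\]
This is impossible, as $U_{s'}$ is open and non-empty. Hence \eqref{eq:goal}
holds, and Theorem~\ref{thm:unlinked} is proved. \qed

\end{document}
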